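\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\intO}{\int_\Omega}
\newcommand{\Tm}{T_{\max}}
\newcommand{\tn}{\widetilde n}
\newcommand{\tc}{\widetilde c}
\newcommand{\tw}{\widetilde w}

\title{\bf A short proof of the parabolic-elliptic simplification
for chemotaxis with indirect signalling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fast signal limit $\eps\to0$ in the chemotaxis system
\[
\partial_t n=\Delta n-\nabla\cdot(n\nabla c),\qquad
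\eps\partial_t c=\Delta c-c+w,\qquad
\eps\partial_t w=\tau\Delta w-w+n
\]
with no-flux boundary conditions. Bui, Huynh, Tang and Tran justified this
limit in dimensions $N\le3$, and for radial solutions of mass below
$64\pi^2\tau$ in the critical dimension $N=4$. We give a short proof of their
theorem. Solving the two signal equations together yields an interpolation
inequality for $\nabla c$ that does not see $\eps$, and this leads from an
entropy bound to a sup-norm bound in one step. The proof needs no Adams
inequality, maximal regularity, $L^p$ energy estimates or compactness, and its
bounds are also uniform in time. The same argument covers the limit
$(\eps,\tau)\to(0,0)$ for $N\le2$. An example shows that radial symmetry cannot
be dropped when $N=4$.
\end{abstract}

\tableofcontents

\section{Introduction}

In many models of chemotaxis, a population does not emit its attractant
itself. It produces an intermediate substance, which in turn generates the
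attractant. When both substances relax much faster than the population moves,
one would like to replace their evolution equations by elliptic ones.

Let $\Omega\subset\mathbb R^N$, $1\le N\le4$, be a bounded domain with smooth
boundary $\Gamma$. We study this replacement for
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_t n&=\Delta n-\nabla\cdot(n\nabla c)&&\text{in }\Omega\times(0,\infty),\\
\eps\partial_t c&=\Delta c-c+w&&\text{in }\Omega\times(0,\infty),\\
\eps\partial_t w&=\tau\Delta w-w+n&&\text{in }\Omega\times(0,\infty),\\
\partial_\nu n&=\partial_\nu c=\partial_\nu w=0&&\text{on }\Gamma\times(0,\infty),\\
(n,c,w)|_{t=0}&=(n_0,c_0,w_0)&&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
We allow $\eps=0$, in which case only $n_0$ is prescribed. Following
\cite{BHTT}, we call the limit $\eps\to0$ with $\tau>0$ fixed the
\emph{parabolic-elliptic simplification} (PES), and the limit
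$(\eps,\tau)\to(0,0)$ the \emph{indirect-direct simplification} (IDS).

\subsection{State of the art}

For the Keller--Segel system with a direct signal, the fast signal limit was
studied for small data by Biler and Brandolese \cite{BB} and Mizukami
\cite{Miz}, and under a priori bounds on the signal gradient by Wang, Winkler
and Xiang \cite{WWX}. Limits from indirect to direct signalling appear in
\cite{PW,LS}.

For fixed positive parameters, Fujie and Senba \cite{FS} found a Lyapunov
functional for \eqref{sys}. They proved global boundedness for $N\le3$ and,
through an Adams-type inequality, for radial solutions of subcritical mass
when $N=4$. Hosono and Lauren\c cot \cite{HL} treated $\mathbb R^4$. For
$\eps=\tau=1$, Mao, Liu and Li \cite{MLL} showed that radial solutions can blow
up in finite time at every mass above $64\pi^2$. The scaling and the
logarithmic kernel of the system with $\eps=0$ are discussed in \cite{Wang}.

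The PES for \eqref{sys} is the main theorem of Bui, Huynh, Tang and Tran
\cite[Theorem 1.1]{BHTT}, and theirs is the only proof we know. It starts from
the global solutions of \cite{FS}. For $N=4$ it uses the Adams-type inequality
to bound the entropy, and then bounds in turn the Fisher information, $c$ in
$L^2_tH^3_x$, and $n$ in every $L^p$ and in $L^\infty$. Maximal regularity and
parabolic H\"older theory give compactness. The limit is identified as a weak
solution and shown to be classical, and the energy equation method gives strong
convergence of the signals. Dimensions $N\le3$ have a separate chain of
estimates.

\subsection{Main results and key ideas}

\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and
$\Omega_T=\Omega\times(0,T)$. Let $S(t)=e^{t\Delta}$ be the Neumann heat
semigroup, and let $A=I-\Delta$ and $B=I-\tau\Delta$ with Neumann conditions.
Thus $e^{-sA}=e^{-s}S(s)$ and $e^{-sB}=e^{-s}S(\tau s)$. We use the spaces
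\[
X_0=C(\overline\Omega),\qquad
X_k=\{f\in C^k(\overline\Omega):\partial_\nu f=0\text{ on }\Gamma\}\quad(k=1,2)
\]
with the $C^k$ norms. A solution is \emph{classical} if it is continuous up to
$t=0$ and the derivatives occurring in \eqref{sys} are continuous on
$\overline\Omega$ for $t>0$. Constants $C$ may depend on $\Omega$, the initial
data and, unless stated otherwise, $\tau$. They never depend on $\eps$ or on
time. Constants $C_T$ may also depend on $T$.

\begin{assumption}\label{ass}
The data $(n_0,c_0,w_0)\in X_1\times X_2\times X_2$ are nonnegative. We set
$M=\intO n_0$.
\end{assumption}

\begin{theorem}[PES]\label{thm:PES}
Let $1\le N\le4$ and $\tau>0$, and let Assumption \ref{ass} hold. If $N=4$,
suppose that $\Omega=B_R$, that the data are radial, and that
\begin{equation}\label{mass}
M<64\pi^2\tau .
\end{equation}
Then \eqref{sys} has a unique global classical solution
$(n_\eps,c_\eps,w_\eps)$ for each $\eps>0$, and a unique global classical
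solution $(\bar n,\bar c,\bar w)$ for $\eps=0$. For all $\eps>0$ and
$s,t\ge0$,
\begin{equation}\label{bounds}
\|n_\eps(t)\|_{X_1}+\|c_\eps(t)\|_{X_2}+\|w_\eps(t)\|_{X_2}\le C,\qquad
\|n_\eps(t)-n_\eps(s)\|_\infty\le C|t-s|^{1/2}.
\end{equation}
For every $T<\infty$, we have $n_\eps\to\bar n$ in
$C(\overline\Omega\times[0,T])$ as $\eps\to0$, and
\begin{equation}\label{rate}
\|n_\eps-\bar n\|_{L^\infty(0,T;L^2)}
+\|(n_\eps-\bar n,\,c_\eps-\bar c,\,w_\eps-\bar w)\|_{L^2(0,T;H^1)}
\le C_T\big(\eps+\sqrt\eps\,\mathrm{dist}\big),
\end{equation}
where $\mathrm{dist}=\|Ac_0-w_0\|_2+\|Bw_0-n_0\|_2$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:PES} contains every conclusion of \cite[Theorem 1.1]{BHTT}.
Indeed, \eqref{bounds} bounds $n_\eps$ in
$C^{\gamma,\gamma/2}(\overline\Omega\times[0,T])$ for every $\gamma\in(0,1)$
and in $L^2(0,T;H^1)$. It bounds $c_\eps$ and $w_\eps$ in
$L^\infty(0,T;W^{2,\infty})$, and hence $\Delta w_\eps$ in every
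$L^p(\Omega_T)$. The convergence of $\nabla n_\eps$ in $L^2(\Omega_T)$, which is
weak in that theorem, is strong here.
\end{remark}

\begin{remark}\label{rem:radial}
For $N=4$, the statement of \cite[Theorem 1.1]{BHTT} asks for $\Omega=B_R$ but
does not mention that the data are radial. Its proof uses this hypothesis, both
in the Adams-type inequality \cite[Lemma A.3]{BHTT} and in the existence
theorem quoted from \cite{FS}. Without it the statement is false: Proposition
\ref{prop:blow} gives nonradial data satisfying \eqref{mass} for which the limit
system has no global solution.
\end{remark}

The proof rests on two inequalities. On a time interval $[0,T]$, let $L$, $G$
and $m_K$ be the suprema of $\|n\|_\infty$, $\|\nabla c\|_\infty$ and
$\intO(n-K)_+$. Then, for all $\eps\ge0$ and $K\ge0$,
\begin{equation}\label{two}
L\le C(1+G)^N,\qquad G\le C\big(1+K^{1/4}+m_K^{3/4}L^{1/4}\big).
\end{equation}
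The second inequality is the main point. After rescaling time, $c$ is a double
integral of heat flows of $n$ at earlier times. The parameter $\eps$ only
selects these times, so it disappears when we take the supremum in time. For
$N\le3$, \eqref{two} bounds $L$ with no further input. For $N=4$ it does so as
soon as $m_K$ is small, which follows from a bound on $\intO n\log n$. We obtain
that bound from the Lyapunov functional and a one-dimensional Cauchy--Schwarz
inequality. All estimates include $\eps=0$, so the limit solution need not be
constructed by compactness.

Several ingredients come from earlier work. The Lyapunov functional is that of
\cite{FS}, in the form given in \cite{BHTT}, and using such a functional to
bound the entropy follows \cite{NSY}. Our radial inequality is a
four-dimensional analogue of the elementary, subcritical part of Moser's
argument \cite{Mos}; a different one-dimensional treatment of the radial energy
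is given in \cite{MLL}. The truncation $(n-K)_+$ goes back to \cite{JL}, and
equi-integrability is a known boundedness criterion for the Keller--Segel
system \cite{Cao}. Duhamel estimates for one equation at a time, and the $L^2$
estimate of Lemma \ref{lem:stab}, are used in \cite{BHTT}. To our knowledge, the
second inequality in \eqref{two} and the resulting proof are new. Apart from
textbook local theory, the only results quoted in the proof of Theorem
\ref{thm:PES} are linear estimates for $S(t)$.

The same method gives the IDS.

\begin{theorem}[IDS]\label{thm:IDS}
Let $N\le2$, let Assumption \ref{ass} hold, and suppose $M<4\pi$ if $N=2$. For
$\kappa=(\eps,\tau)\in(0,\infty)^2$, the solutions
$(n_\kappa,c_\kappa,w_\kappa)$ of \eqref{sys} satisfy \eqref{bounds}, with the
$X_1$ norm for $w_\kappa$ and with $C$ independent of $\kappa$. For
$\eps=\tau=0$, \eqref{sys} is the parabolic-elliptic Keller--Segel system and has
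a unique global classical solution $(\bar n,\bar c,\bar w)$, with
$\bar w=\bar n$. As $\kappa\to(0,0)$, we have $n_\kappa\to\bar n$ in
$C(\overline\Omega\times[0,T])$ for every $T<\infty$, and
\begin{multline*}
\|n_\kappa-\bar n\|_{L^\infty(0,T;L^2)}
+\|(n_\kappa-\bar n,\,c_\kappa-\bar c)\|_{L^2(0,T;H^1)}
+\|w_\kappa-\bar n\|_{L^2(\Omega_T)}\\
\le C_T\big(\eps+\tau+\sqrt\eps\,(\|Ac_0-w_0\|_2+\|w_0-n_0\|_2)\big),
\end{multline*}
with $C_T$ independent of $\kappa$.
\end{theorem}

This recovers the bounds, the limits and the first rate of
\cite[Theorem 1.3]{BHTT}. We do not treat the further rates in higher norms
given in \cite[Theorems 1.2 and 1.3]{BHTT}.

\medskip
\textbf{Organisation.} Section \ref{sec:PES} proves Theorem \ref{thm:PES}, and
Section \ref{sec:IDS} lists the changes needed for Theorem \ref{thm:IDS}. The
appendix contains the semigroup estimates and the nonradial example. Neither
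Section \ref{sec:IDS} nor the example is used in the proof of Theorem
\ref{thm:PES}.

\section{The parabolic-elliptic simplification}\label{sec:PES}

We use the following standard estimates, whose sources are given in Appendix
\ref{app:heat}. The semigroup $S(t)$ is a contraction on $X_0$ and is strongly
continuous on each $X_k$. For $t>0$,
\begin{align}
\|S(t)f\|_\infty&\le C(1+t^{-N/2})\|f\|_1,\label{S1}\\
\|\nabla S(t)f\|_\infty&\le
C\min\big\{t^{-1/2}\|f\|_\infty,\ t^{-(D+1)/2}\|f\|_1\big\}
&&(N\le D\le4),\label{S2}\\
\|S(t)\nabla\cdot F\|_\infty&\le Ct^{-1/2}\|F\|_\infty
&&(F\in C^1(\overline\Omega),\ F\cdot\nu=0),\label{S3}\\
\|S(t)f\|_{X_k}&\le C\|f\|_{X_k}&&(k=1,2),\label{S4}\\
\|S(t)f\|_{X_{k+1}}&\le C(1+t^{-3/4})\|f\|_{X_k}&&(k=0,1).\label{S5}
\end{align}

\subsection{Local solutions}

\begin{lemma}\label{lem:loc}
For each $\eps\ge0$, \eqref{sys} has a classical solution
$(n,c,w)\in C([0,\Tm);X_1\times X_2\times X_2)$, whose norm is unbounded if
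$\Tm<\infty$. It is smooth for $t>0$, it satisfies $n\ge0$ and $\intO n=M$, and
it is radial if the domain and the data are.
\end{lemma}

\begin{proof}
Let $\eps>0$. The map
$(n,c,w)\mapsto(-\nabla\cdot(n\nabla c),\,w/\eps,\,n/\eps)$ from
$X_1\times X_2\times X_2$ to $X_0\times X_1\times X_1$ is Lipschitz on bounded
sets. By \eqref{S5}, the semigroup regains the lost derivative at the cost of an
integrable factor. The contraction principle therefore gives a unique maximal
mild solution, together with the continuation criterion. For $\eps=0$, apply the
same argument to the first equation alone, with $w=B^{-1}n$ and $c=A^{-1}w$.
Here $A^{-1}=\int_0^\infty e^{-sA}ds$ and $B^{-1}=\int_0^\infty e^{-sB}ds$ map
$X_1$ to $X_2$ by \eqref{S5}. The remaining assertions follow from parabolic
regularity, the maximum principle, integration of the first equation, and
uniqueness of the mild solution.
\end{proof}

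In Sections \ref{sec:lyap} and \ref{sec:sup}, $(n,c,w)$ is this solution for an
arbitrary $\eps\ge0$. We shall use three Duhamel formulas. For $0<h\le1$ and
$t_0=(t-h)_+$,
\begin{equation}\label{Dn}
n(t)=S(t-t_0)n(t_0)-\int_{t_0}^tS(t-s)\nabla\cdot(n\nabla c)(s)\,ds .
\end{equation}
With $\lambda=t/\eps$,
\begin{equation}\label{Dcw}
w(t)=e^{-\lambda B}w_0+\int_0^\lambda e^{-sB}n(t-\eps s)\,ds,\qquad
c(t)=e^{-\lambda A}c_0+\int_0^\lambda e^{-sA}w(t-\eps s)\,ds .
\end{equation}
For $\eps=0$, \eqref{Dcw} holds with $\lambda=\infty$ and without the terms
containing $c_0$ and $w_0$.

\subsection{The Lyapunov functional in the critical dimension}\label{sec:lyap}

This subsection is not needed when $N\le3$. Put $z=w-Ac=\eps\partial_tc$ and
\[
Q=\frac12\intO Ac\,Bc
=\frac12\intO\big(\tau|\Delta c|^2+(1+\tau)|\nabla c|^2+c^2\big),\qquad
\mathcal E=\intO n(\log n-c)+\frac12\|z\|_2^2+Q .
\]

\begin{lemma}\label{lem:lyap}
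In any dimension, $\mathcal E(t)\le\mathcal E(0)\le C$ for $0\le t<\Tm$.
\end{lemma}

\begin{proof}
We may assume $M>0$, since otherwise $n\equiv0$ and the terms containing $n$
vanish. Then $n>0$ for $t>0$, and the first equation gives
\[
\frac d{dt}\intO n(\log n-c)
=-\intO n|\nabla(\log n-c)|^2-\intO n\,\partial_tc .
\]
Substituting $w=z+Ac$ into the third equation gives
$n=\eps\partial_tz+\eps(A+B)\partial_tc+BAc$. Both $\partial_tc$ and $Ac=w-z$
satisfy the Neumann condition, so
\[
\intO n\,\partial_tc
=\frac d{dt}\Big(\frac12\|z\|_2^2+Q\Big)
+\eps\intO\big((1+\tau)|\nabla\partial_tc|^2+2|\partial_tc|^2\big).
\]
Hence $\mathcal E'\le0$ for $t>0$. By Lemma \ref{lem:loc}, $\mathcal E$ is
continuous at $t=0$. Finally, $\mathcal E(0)$ has the same value for all
$\eps>0$, and it is finite for $\eps=0$.
\end{proof}

\begin{lemma}\label{lem:ent}
If $N=4$, then $\intO n\log n\le C$ on $[0,\Tm)$.
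\end{lemma}

\begin{proof}
Again assume $M>0$. Write $c=c(r)$ at a fixed time. Since
$\Delta c=(rc')'/r+2c'/r$ and $rc'$ vanishes at $r=0$ and $r=R$,
\[
\|\Delta c\|_2^2
=2\pi^2\int_0^R\Big(r\,|(rc')'|^2+2\big((rc')^2\big)'+4r|c'|^2\Big)dr
\ge8\pi^2\int_0^Rr|c'|^2\,dr .
\]
Thus $\int_0^Rr|c'|^2dr\le Q/(4\pi^2\tau)$. Also $|c(R)|\le C\sqrt Q$ by the
trace inequality. Let $\ell=\log(R/r)$. For $\theta\in(0,1)$, the
Cauchy--Schwarz and Young inequalities give
\[
c(r)\le C\sqrt Q+\sqrt{\frac{Q\,\ell}{4\pi^2\tau}}
\le\frac QM+a\,\ell+C_\theta,\qquad a=\frac{M}{16\pi^2\tau\theta}.
\]
By \eqref{mass} we can fix $\theta$ so that $a<4$, and then fix $b\in(a,4)$.
The inequality $xy\le x\log x+e^y$, valid for $x\ge0$, gives
\[
b\intO n\ell\le\intO n\log n+\intO(R/|x|)^b ,
\]
and the last integral is finite because $b<4$. Hence
$\intO nc\le Q+\frac ab\intO n\log n+C$, that is,
\[
\Big(1-\frac ab\Big)\intO n\log n\le\mathcal E+C\le C.\qedhere
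\]
\end{proof}

\subsection{Uniform bounds in sup-norms}\label{sec:sup}

Fix $T<\Tm$, and let $[f]_p=\sup_{0\le t\le T}\|f(t)\|_p$. Set
\[
L=[n]_\infty,\qquad G=[\nabla c]_\infty,\qquad m_K=[(n-K)_+]_1 .
\]
These numbers are finite by Lemma \ref{lem:loc}. No constant in this subsection
depends on $T$.

\begin{lemma}\label{lem:sup}
The inequalities \eqref{two} hold, and $L+G\le C$.
\end{lemma}

\begin{proof}
\underline{The first inequality.} In \eqref{Dn}, the first term is at most
$\|n_0\|_\infty$ if $t_0=0$, and at most $CMh^{-N/2}$ otherwise, by \eqref{S1}.
Estimating the integral by \eqref{S3}, we get
\[
L\le Ch^{-N/2}+C_1h^{1/2}GL\qquad(0<h\le1).
\]
The choice $h=(1+2C_1G)^{-2}$ gives $L\le C(1+G)^N$.

\smallskip
\underline{The second inequality.} Insert the first formula of \eqref{Dcw} into
the second:
\begin{equation}\label{cJ}
c(t)=e^{-\lambda}\Big(S(\lambda)c_0
+\int_0^\lambda S\big(s+\tau(\lambda-s)\big)w_0\,ds\Big)+\mathcal Jn(t),
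\end{equation}
where
\[
\mathcal Jf(t)=\iint_{s,\sigma>0,\ s+\sigma<\lambda}
e^{-s-\sigma}\,S(s+\tau\sigma)\,f\big(t-\eps(s+\sigma)\big)\,ds\,d\sigma .
\]
By \eqref{S4}, the first term of \eqref{cJ} has $X_1$ norm at most
$C(1+\lambda)e^{-\lambda}\le C$. For $\mathcal J$, use \eqref{S2} with $D=4$ and
the variable $\rho=s+\tau\sigma$. For fixed $\rho$, the variable $\sigma$ lies
in $(0,\rho/\tau)$. Therefore
\begin{equation}\label{key}
[\nabla\mathcal Jf]_\infty
\le\frac C\tau\int_0^\infty\rho\,
\min\big\{\rho^{-1/2}[f]_\infty,\ \rho^{-5/2}[f]_1\big\}\,d\rho
=\frac{8C}{3\tau}\,[f]_\infty^{1/4}\,[f]_1^{3/4},
\end{equation}
where we split the integral at $\rho^2=[f]_1/[f]_\infty$. Apply \eqref{key} to
both summands in $n=\min\{n,K\}+(n-K)_+$. This gives
\[
G\le C\big(1+K^{1/4}M^{3/4}+L^{1/4}m_K^{3/4}\big),
\]
and \eqref{two} is proved.

\smallskip
\underline{Conclusion.} If $N\le3$, take $K=0$, so that $m_K=M$. Then
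$L\le C(1+L^{3/4})$, which bounds $L$. If $N=4$, then \eqref{two} gives
\[
L\le C_2\big(1+K+m_K^3L\big)
\]
with $C_2$ independent of $K$. By Lemma \ref{lem:ent}, $m_K\le C/\log K$ for
$K>1$. We can therefore fix $K$, independently of $\eps$ and $T$, so that
$C_2m_K^3\le1/2$. This bounds $L$. In both cases \eqref{two} then bounds $G$.
\end{proof}

\begin{lemma}\label{lem:reg}
We have $\Tm=\infty$, and $(n,c,w)$ satisfies \eqref{bounds}.
\end{lemma}

\begin{proof}
Let $P=\sup_{0\le t\le T}\|n(t)\|_{X_1}$, which is finite. Apply \eqref{S4} to
the formula for $w$ in \eqref{Dcw}, and then \eqref{S4} and \eqref{S5} to the
formula for $c$. On $[0,T]$ this gives
\[
\|w\|_{X_1}\le C(1+P),\qquad\|c\|_{X_2}\le C(1+P).
\]
By Lemma \ref{lem:sup},
$\|\nabla\cdot(n\nabla c)\|_\infty\le C(GP+L\|c\|_{X_2})\le C(1+P)$. Now
\eqref{Dn}, \eqref{S4} and \eqref{S5} yield
\[
P\le Ch^{-3/4}+Ch^{1/4}(1+P)\qquad(0<h\le1),
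\]
and a small fixed $h$ gives $P\le C$. Thus $n$, $c$ and $w$ are bounded in
$X_1$, $X_2$ and $X_1$. Using \eqref{Dcw} once more,
\begin{equation}\label{wX2}
\|w(t)\|_{X_2}\le C+CP\int_0^\infty e^{-s}\big(1+(\tau s)^{-3/4}\big)\,ds\le C .
\end{equation}
Since $T<\Tm$ was arbitrary, Lemma \ref{lem:loc} gives $\Tm=\infty$. Finally,
for $t,h>0$,
\[
n(t+h)-n(t)
=\int_0^hS(s)\nabla\cdot\big(\nabla n(t)-(n\nabla c)(t+h-s)\big)\,ds .
\]
By \eqref{S3}, this has sup-norm at most $C\sqrt h$. The case $t=0$ follows by
continuity.
\end{proof}

\subsection{Passage to the limit}

One linear estimate gives both uniqueness and convergence.

\begin{lemma}\label{lem:stab}
Let $\eps,\tau\ge0$, and let $u$ and $\nabla v$ be bounded on $\Omega_T$. Suppose
that $(\tn,\tc,\tw)$ is a classical solution of
\[
\partial_t\tn=\Delta\tn-\nabla\cdot(\tn\nabla v+u\nabla\tc),\qquad
\eps\partial_t\tc=-A\tc+\tw+f,\qquad
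\eps\partial_t\tw=-B\tw+\tn+g,
\]
where $\tn,\tc,\tw,v$ satisfy the Neumann condition and $\tn(0)=0$. Then
\[
\sup_{t\le T}\|\tn\|_2^2
+\int_0^T\big(\|\tn\|_{H^1}^2+\|\tc\|_{H^1}^2+\|\tw\|_2^2
+\tau\|\nabla\tw\|_2^2\big)\,dt\le C_T\,\mathcal R,
\]
where $\mathcal R=\eps\|\tc(0)\|_2^2+\eps\|\tw(0)\|_2^2
+\|f\|_{L^2(\Omega_T)}^2+\|g\|_{L^2(\Omega_T)}^2$, and $C_T$ depends only on $T$
and the bounds for $u$ and $\nabla v$.
\end{lemma}

\begin{proof}
Testing each equation with its own unknown and using Young's inequality, we get
\begin{align*}
\tfrac d{dt}\|\tn\|_2^2+\|\nabla\tn\|_2^2
&\le C\big(\|\tn\|_2^2+\|\nabla\tc\|_2^2\big),\\
\eps\tfrac d{dt}\|\tc\|_2^2+\|\tc\|_{H^1}^2
&\le2\|\tw\|_2^2+2\|f\|_2^2,\\
\eps\tfrac d{dt}\|\tw\|_2^2+\|\tw\|_2^2+\tau\|\nabla\tw\|_2^2
&\le2\|\tn\|_2^2+2\|g\|_2^2 .
\end{align*}
Integrating the last two inequalities gives
\[
\int_0^t\big(\|\tc\|_{H^1}^2+\|\tw\|_2^2+\tau\|\nabla\tw\|_2^2\big)
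\le C\mathcal R+C\int_0^t\|\tn\|_2^2 .
\]
Insert this into the integrated first inequality and apply Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PES}]
Lemma \ref{lem:reg} gives global solutions satisfying \eqref{bounds} for every
$\eps\ge0$. Let $(n,c,w)$ be one of them, and let $(\hat n,\hat c,\hat w)$ be any
classical solution with the same $\eps$ and the same data. Lemma \ref{lem:stab}
applies to their difference with $u=\hat n$, $v=c$ and $\mathcal R=0$. This
proves uniqueness.

Now let $(\tn,\tc,\tw)=(n_\eps-\bar n,\,c_\eps-\bar c,\,w_\eps-\bar w)$. Lemma
\ref{lem:stab} applies with
\[
u=n_\eps,\qquad v=\bar c,\qquad
f=-\eps\partial_t\bar c,\qquad g=-\eps\partial_t\bar w .
\]
We have $B\partial_t\bar w=\nabla\cdot F$, where
$F=\nabla\bar n-\bar n\nabla\bar c$ is bounded and $F\cdot\nu=0$. Testing with
$\partial_t\bar w$ gives $\|\partial_t\bar w\|_2\le C$, and then
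$\|\partial_t\bar c\|_2=\|A^{-1}\partial_t\bar w\|_2\le C$. The initial values
\[
\tw(0)=B^{-1}(Bw_0-n_0),\qquad\tc(0)=A^{-1}\big(Ac_0-w_0+\tw(0)\big)
\]
have $L^2$ norm at most $\mathrm{dist}$. Hence
$\mathcal R\le C_T(\eps^2+\eps\,\mathrm{dist}^2)$, which proves \eqref{rate}.
Uniform convergence of $n_\eps$ follows from \eqref{rate}, the bounds in $X_1$,
and the interpolation inequality
$\|\tn\|_\infty\le C\|\tn\|_2^{2/(N+2)}\|\tn\|_{X_1}^{N/(N+2)}$.
\end{proof}

\section{From indirect to direct signalling}\label{sec:IDS}

\begin{proof}[Proof of Theorem \ref{thm:IDS}]
Let $\kappa\in(0,\infty)^2$ or $\kappa=(0,0)$. All constants in this proof are
independent of $\kappa$. Lemmas \ref{lem:loc} and \ref{lem:lyap} also hold for
$\kappa=(0,0)$, with $w=n$ taking values in $X_1$.

\smallskip
\underline{Bounds for $L$ and $G$.} For $\tau\ge1$, the constants in the proof of
Lemma \ref{lem:sup} for $N\le3$ do not depend on $\tau$. So let $\tau\le1$. Use
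\eqref{S2} with $D=2$, together with $s+\tau\sigma\ge s$ and
$\int_0^\infty e^{-\sigma}d\sigma=1$. In place of \eqref{key} we obtain
\[
[\nabla\mathcal Jf]_\infty
\le C\int_0^\infty\min\big\{s^{-1/2}[f]_\infty,\ s^{-3/2}[f]_1\big\}\,ds
=4C\,[f]_\infty^{1/2}[f]_1^{1/2}.
\]
Hence $G\le C(1+K^{1/2}+m_K^{1/2}L^{1/2})$, while still $L\le C(1+G)^N$. For
$N=1$ this bounds $L$ and $G$. For $N=2$ it gives $L\le C(1+K+m_KL)$, so as before
it suffices to bound $\intO n\log n$ when $M>0$.

We use the Moser--Trudinger inequality (\cite{CY}; see also \cite{NSY}): for
every $\eta>0$ and $\varphi\in H^1(\Omega)$,
\[
\log\intO e^\varphi\le\Big(\frac1{8\pi}+\eta\Big)\|\nabla\varphi\|_2^2
+C_\eta(1+\|\varphi\|_1).
\]
Since $M<4\pi$, we can fix $\alpha>1$ and $\eta>0$ with
$M\alpha(\frac1{8\pi}+\eta)\le\frac12$. By Jensen's inequality,
\[
\intO nc\le\frac1\alpha\intO n\log n
+\frac M\alpha\log\Big(\frac1M\intO e^{\alpha c}\Big)
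\le\frac1\alpha\intO n\log n+Q+C .
\]
Since $\mathcal E(0)\le C$ for $\tau\le1$, Lemma \ref{lem:lyap} bounds the
entropy.

\smallskip
\underline{Higher bounds and convergence.} In the proof of Lemma \ref{lem:reg},
only \eqref{wX2} has a constant that depends on $\tau$. That proof therefore
gives global existence and the stated bounds. Uniqueness follows from Lemma
\ref{lem:stab}. Testing the equation for $\bar n$ with $-\Delta\bar n$ gives
\[
\tfrac d{dt}\|\nabla\bar n\|_2^2+\|\Delta\bar n\|_2^2
\le\|\nabla\cdot(\bar n\nabla\bar c)\|_2^2\le C .
\]
Thus $\Delta\bar n$, $\partial_t\bar n$ and
$\partial_t\bar c=A^{-1}\partial_t\bar n$ belong to $L^2(\Omega_T)$. Apply Lemma
\ref{lem:stab} to $(n_\kappa-\bar n,\,c_\kappa-\bar c,\,w_\kappa-\bar n)$ with
$f=-\eps\partial_t\bar c$ and $g=\tau\Delta\bar n-\eps\partial_t\bar n$. Here
$\tw(0)=w_0-n_0$ and $\tc(0)=A^{-1}(Ac_0-n_0)$, so we obtain the stated rate.
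Interpolation gives uniform convergence as before.
\end{proof}

\appendix
\section{Appendix}

\subsection{Estimates for the Neumann heat semigroup}\label{app:heat}

We quote two linear results. First, by \cite[Lemma 1.3 (i), (ii)]{Win}, there is
$\mu>0$ such that for $1\le q\le p\le\infty$,
$\beta=\frac N2(\frac1q-\frac1p)$ and $t>0$,
\begin{align}
\|S(t)f\|_p&\le C(1+t^{-\beta})e^{-\mu t}\|f\|_q
\qquad\text{if }\textstyle\intO f=0,\label{W1}\\
\|\nabla S(t)f\|_p&\le C(1+t^{-1/2-\beta})e^{-\mu t}\|f\|_q .\label{W2}
\end{align}
Second, $S(t)$ restricts to a strongly continuous semigroup on each of $X_0$,
$X_1$ and $X_2$ \cite{Mora}. It is a contraction on $X_0$ by the maximum
principle.

Estimate \eqref{S1} follows from \eqref{W1} after subtracting the mean.
Estimates \eqref{S2}, and \eqref{S5} for $k=0$, follow from \eqref{W2}. For
\eqref{S3}, combine
$\intO\psi\,S(t)\nabla\cdot F=-\intO F\cdot\nabla S(t)\psi$ with \eqref{W2} for
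$p=q=1$.

For $f\in X_1$, the identity
$\intO\psi\,\Delta S(t)f=-\intO\nabla f\cdot\nabla S(t)\psi$ gives in the same
way $\|\Delta S(t)f\|_\infty\le Ct^{-1/2}\|f\|_{X_1}$. Writing
$\Delta S(t)=S(t/2)\Delta S(t/2)$ and using \eqref{S2}, we also get
$\|\nabla\Delta S(t)f\|_\infty\le Ct^{-1}\|f\|_{X_1}$. By interpolation,
$\|\Delta S(t)f\|_{C^{1/2}}\le C(1+t^{-3/4})\|f\|_{X_1}$. The elliptic Schauder
estimate now gives \eqref{S5} for $k=1$. Finally, \eqref{S4} follows from strong
continuity for $t\le1$ and from \eqref{S5} for $t\ge1$.

\subsection{Radial symmetry cannot be dropped}

We justify Remark \ref{rem:radial} by the moment and symmetrisation method used
for planar domains in \cite{Nag,SS}.

\begin{proposition}\label{prop:blow}
Let $\Omega=B_1\subset\mathbb R^4$, $\tau=1$ and $M>32\pi^2$. There is a
nonnegative $n_0\in C_c^\infty(\Omega)$ of mass $M$ for which \eqref{sys} with
$\eps=0$ has no global classical solution.
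\end{proposition}

\begin{proof}
\underline{The Green function.} We have $c(x)=\intO\mathcal G(x,y)n(y)\,dy$,
where $\mathcal G=\int_0^\infty se^{-s}p_s\,ds$ and $p_s$ is the Neumann heat
kernel. The function $\mathcal G$ is symmetric and invariant under simultaneous
rotations of $x$ and $y$. Put
\[
d=|x-y|,\qquad
q^2=d^2+(1-|x|^2)(1-|y|^2)=1-2x\cdot y+|x|^2|y|^2 .
\]
Note that $q\ge d$, that $q\ge1-|x|$, and that $q\le2(|x-\zeta|+|y-\zeta|)$ for
every $\zeta\in\Gamma$. The Gaussian bound
$|\nabla_xp_s|\le Cs^{-5/2}e^{-d^2/(Cs)}$ of \cite{WY} gives
$|\nabla_x\mathcal G|\le C/d$. We compare $\mathcal G$ with
\[
\mathcal G_0=\frac1{16\pi^2}\big(|x|^2+|y|^2-\log d^2-\log q^2\big).
\]
For fixed $y\in\Omega$, we have
$\Delta\mathcal G_0=\frac1{4\pi^2}(2-d^{-2}-|y|^2q^{-2})$ and
$\Delta^2\mathcal G_0=\delta_y$. For $x\in\Gamma$ we have $q=d$,
$\partial_\nu d^2=d^2+(1-|y|^2)$ and $\partial_\nu q^2=d^2-(1-|y|^2)$. Hence
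\[
\partial_\nu\mathcal G_0=0,\qquad
\partial_\nu\Delta\mathcal G_0
=\frac{(1+|y|^2)d^2+(1-|y|^2)^2}{4\pi^2d^4}=O(d^{-2}).
\]
Also $(I-\Delta)^2\mathcal G_0=\delta_y+O(d^{-2})$ in $\Omega$. By Green's
formula, $\mathcal H=\mathcal G-\mathcal G_0$ satisfies
\[
|\nabla_x\mathcal H|
\le C\intO\frac{d\zeta}{|x-\zeta||y-\zeta|^2}
+C\int_\Gamma\frac{dS_\zeta}{|x-\zeta||y-\zeta|^2}\le Cq^{-1/2}.
\]
Indeed, the first integral is bounded, and on the three-dimensional sphere
$\Gamma$ the integrand is at most
$Cq^{-1/2}(|x-\zeta|^{-5/2}+|y-\zeta|^{-5/2})$. By symmetry, the same bound holds
for $\nabla_y\mathcal H$.

\smallskip
\underline{The symmetrised kernel.} Fix $x_0\in\Gamma$, and let
$\phi(x)=|x-x_0|^2/(1+|x|^2)$ and $V=\nabla\phi$. Then
\[
D^2\phi(x_0)=I,\qquad
x\cdot V(x)=-\frac{2\,x\cdot x_0}{(1+|x|^2)^2}\,(1-|x|^2),
\]
and in particular $\partial_\nu\phi=0$. Set
$\mathcal L=V(x)\cdot\nabla_x+V(y)\cdot\nabla_y$ and $\eta=|x-x_0|+|y-x_0|$. The
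two identities give $\mathcal Ld^2=2d^2(1+O(\eta))$ and
$\mathcal Lq^2=2q^2(1+O(\eta))$. Therefore
$\mathcal L\mathcal G_0=-\frac1{4\pi^2}+O(\eta)$.

For given $x$, consider the skew-symmetric matrix $\Lambda=V(x)x^T-xV(x)^T$.
Rotation invariance gives
$\Lambda x\cdot\nabla_x\mathcal H+\Lambda y\cdot\nabla_y\mathcal H=0$. Moreover,
\[
V(x)-\Lambda x=(1-|x|^2)V(x)+(x\cdot V(x))\,x=O(q),
\]
and so $V(y)-\Lambda y=O(q)+O(d)=O(q)$. It follows that
$|\mathcal L\mathcal H|\le Cq^{1/2}\le C\eta^{1/2}$.

\smallskip
\underline{The moment.} Let $m(t)=\intO n\phi\ge0$. Using
$\Delta\phi=4+O(|x-x_0|)$, $|x-x_0|^2\le2\phi$ and H\"older's inequality, we get
\[
m'=\intO n\Delta\phi
+\frac12\iint_{\Omega\times\Omega}n(x)n(y)\,\mathcal L\mathcal G\,dx\,dy
\le4M-\frac{M^2}{8\pi^2}+C_M\,m^{1/4},
\]
where $C_M$ depends only on $M$. Since $M>32\pi^2$, the right-hand side is
negative at $t=0$ if $n_0$ is supported close enough to $x_0$. Then $m'$ stays
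below a negative constant, so a global solution would have $m<0$ at some time.
This is impossible.
\end{proof}

\end{document}
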